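# Exact low-stress excitation spectra of dislocation ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the local stresses needed to excite a relaxed dislocation ensemble have a pseudogap, $P(\sigma)\propto\sigma^\theta$, with an exponent that drifts with the stress rate $\sigma_t$. I derive the low-stress spectrum of this dynamics analytically. A finite rate opens a gap of order $\sigma_t^{2/3}$, uniformly in system size. The gap closes as $\sigma_t\to0$, and finite two-dimensional ensembles are then left with neither a pseudogap nor a pinning-induced cutoff. With random-phase pinning, $\theta=0$ exactly, and the rate dependence is a scaling law built from Airy functions. A true pseudogap appears when all but the probed dislocation are frozen, with an exponent proportional to the number of frozen dislocations.

---

Crystals deform in bursts whose sizes span many decades [1]. In dislocation models these bursts are scale free over a whole range of stresses, which sets them apart from depinning [2]. To understand why, one needs to know how close an ensemble at rest is to its next instability.

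The usual measure is the distribution $P$ of the local stresses that cause an instability. It is flat at small stress for pinned interfaces. For long-range interactions of both signs one expects a pseudogap, $\theta>0$, which makes avalanches rare and hence large [3]. Ovaska *et al.* [4] measured $P$ in discrete dislocation dynamics (DDD) by ramping a local stress. They found $\theta\approx1.6$–$2.6$ in 2D and $1.4$–$2.2$ in 3D, increasing with the rate. Freezing the other dislocations gave similar exponents. Solutes gave a lower cutoff, which was attributed to pinning.

The meaning of these exponents has remained unclear. First-avalanche statistics under uniform load correspond to $\theta\approx0.4$ [5]. Later simulations of amorphous solids found a size-dependent plateau in $P$ [6,7], and Tyukodi *et al.* [6] suggested that a finite rate could hide it. Frozen surroundings were found to raise the fitted exponent [8]. I know of no derivation of the spectrum for interacting dislocations.

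This Letter gives one, without a mean-field approximation. I first obtain the exact effect of the rate on a single state. I then average over relaxed states, with and without pinning, and finally derive two bounds valid at any size. Three longer proofs are in the Supplemental Material (SM).

The 2D model is that of Ref. [4]. It has $N$ edge dislocations with signs $s_j=\pm1$, half of each, placed uniformly at random in a periodic square of side $L$. They glide along $x$, with energy

$$E=\sum_{j<l}s_js_lV(\mathbf r_j-\mathbf r_l)+\sum_jW_j(x_j).$$

In reduced units, $V$ is the periodic version of $-\ln r+\frac12\cos2\phi$, for which

$$f=-V_x=\frac{x(x^2-y^2)}{r^4},\qquad V_{xx}=\frac{\cos4\phi}{r^2}.$$

The ensemble relaxes by overdamped motion. Opposite pairs closer than $b$ annihilate, leaving $n$ dislocations.

In the pure system $W_j=0$. Solutes are a fixed number of randomly placed centers, each contributing an energy $\propto s_j\sin\phi/r$ outside a smooth core. I also consider *random-phase pinning*. It adds to each $W_j$ a combination of $\cos kx$, $\sin kx$, $\cos2kx$ and $\sin2kx$, with $k$ a multiple of $2\pi/L$. The coefficient vectors are independent and uniform in a ball of radius $A$.

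A randomly chosen dislocation $i$ is then loaded:

$$\dot{\mathbf x}=-\nabla E+\sigma\mathbf e,\qquad \sigma=\sigma_tt,\qquad e_j=s_i\delta_{ij}. \tag{1}$$

The excitation stress $\sigma_{\rm ex}$ is the stress at which the total strain rate $J=\mathbf s\cdot\dot{\mathbf x}$ first exceeds a threshold $J_c$. Annihilation is switched off during this probe.

Fix any distance $0<a\le b$. Let $F(\sigma)$ be the probability that relaxation ends in a minimum with $n$ dislocations, no two closer than $a$, and that $\sigma_{\rm ex}\le\sigma$. A pseudogap means $F\propto\sigma^{1+\theta}$ with $\theta>0$. Below, $c$ and $C$ are positive constants independent of $\sigma$ and $\sigma_t$.

Consider first a single minimum. Let $\lambda\ge0$ be the lowest eigenvalue of its Hessian $H$. For displacements $|\mathbf u|\le a/4$,

$$H(\mathbf x+\mathbf u)\ge\lambda-2\Gamma|\mathbf u|,\qquad \Gamma=C_0a^{-3}+\tfrac12\max|W_j'''|.$$

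This follows by bounding the row sums of the change in $H$. The third derivatives of $V$ decay as $r^{-3}$, which is summable in the plane, so $C_0$ is independent of $n$ and $L$. If $\lambda>\Gamma a/2$, replace it by that value.

**Result 1.** *For $\sigma_t\le\Gamma^2a^3/64$, with the other dislocations mobile or frozen,*

$$|\dot{\mathbf x}|\le2\sigma\quad\text{as long as}\quad\sigma\le\max\left\{\Big(\frac{\sigma_t^2}{\Gamma}\Big)^{1/3},\ \frac{\lambda^2}{4\Gamma}\right\}. \tag{2}$$

To prove this, let $\ell(t)=\int_0^t|\dot{\mathbf x}|\,dt'$, so that $|\mathbf u|\le\ell$. Differentiating Eq. (1) gives $\ddot\ell\le\sigma_t+(2\Gamma\ell-\lambda)\dot\ell$. This integrates to

$$\dot\ell\le\sigma-\lambda\ell+\Gamma\ell^2 .$$

While $\Gamma\sigma_tt^3\le1$, the function $\sigma_tt^2$ is a supersolution. Hence $\Gamma\ell^2\le\sigma$ and $\dot\ell\le2\sigma$. While $\sigma\le\lambda^2/4\Gamma$, the constant $\lambda/2\Gamma$ is a supersolution, and $\dot\ell\le\sigma$. In both cases $\ell\le a/4$, as required.

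Since $J\le\sqrt n\,|\dot{\mathbf x}|$, no excitation occurs below the smaller of $(\sigma_t^2/\Gamma)^{1/3}$ and $J_c/2\sqrt n$. At fixed density and fixed threshold $J_c/L^2$, the second quantity grows with size. The finite-rate spectrum therefore has a gap even without pinning. If annihilation were left on, it could act inside the gap only on pairs within $\sqrt2\,\sigma^2/\sigma_t$ of the annihilation distance.

Equation (2) also shows that small excitation stresses require small $\lambda$. Call a state *marginal* if $H\ge0$ has a simple zero mode $\psi$, with $|\psi|=1$. In the pure system, rigid translations are left out. Define

$$p=\mathbf e\cdot\psi,\qquad\gamma=-\tfrac12E'''[\psi,\psi,\psi],\qquad G=\gamma p .$$

A *forward fold* is a marginal state with $\gamma>0$ and $\mathbf s\cdot\psi>0$. At least one of its dislocations has $p>0$.

**Result 2.** *Let a minimum approach a forward fold with $p>0$, and let $J_c$ be small enough. As $\lambda,\sigma_t\to0$, in any ratio, $\sigma_{\rm ex}/S\to1$, where*

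$$S=\sigma_rT(m),\qquad\sigma_r=\Big(\frac{\sigma_t^2}{G}\Big)^{1/3},\qquad m^2=\frac{\lambda^2}{4G\sigma_r}, \tag{3}$$

*and $T(m)$ is the first positive root of*

$$\frac{\mathrm{Ai}(m^2-T)}{\mathrm{Bi}(m^2-T)}=\frac{\mathrm{Ai}'(m^2)+m\,\mathrm{Ai}(m^2)}{\mathrm{Bi}'(m^2)+m\,\mathrm{Bi}(m^2)}. \tag{4}$$

Part A of the SM reduces Eq. (1), with error bounds, to $\dot q=p\sigma-\lambda q+\gamma q^2$. In the variable $\tau=\sigma/\sigma_r$ this becomes

$$\omega'=\tau-2m\omega+\omega^2,\qquad\omega(0)=0.$$

Setting $\omega=m-Y'/Y$ gives $Y''=(m^2-\tau)Y$ with $Y(0)=1$ and $Y'(0)=m$. The solution diverges at the first zero of $Y$, which is Eq. (4).

By comparison of solutions, $T$ increases with $m$. Writing $\omega'=\tau-m^2+(\omega-m)^2$ shows that

$$m^2\le T(m)\le m^2+1+\pi. \tag{5}$$

Thus $S$ interpolates between the static threshold $\lambda^2/4G$ and the rate-dominated value $T(0)\sigma_r\approx1.986\,\sigma_r$. The square-root softening at a fold [9] and the $2/3$ delay law [10] are classical. The ramp here starts at rest, arbitrarily close to the fold, which is why both Airy functions enter.

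I now average over relaxed states, beginning with the pure system.

**Result 3.** *There is an $n_0$ such that, for every even $n$ with $n_0\le n\le N$, for $L/b$ large enough and $J_c$ small enough,*

$$F(\sigma)\ge c\,\sigma\qquad\text{for all small }\sigma\ge C\sigma_t^{2/3}. \tag{6}$$

*The same holds with any fixed number of solutes.*

Part B of the SM constructs a forward fold that is crossed as the spacing $h$ of two glide planes passes a value $h_*$. On the stable side, $\lambda^2$ is of order $h_*-h$. The glide planes with $\lambda^2\le c\sigma$ therefore have probability at least of order $\sigma$.

Part A shows that the basin of such a minimum keeps a finite volume as $\lambda\to0$. The remaining $N-n$ dislocations start as annihilating pairs with positive probability. Equations (3) and (5) then give Eq. (6).

The exponent $2/3$ of the gap is thus sharp. In the quasistatic limit, Eq. (6) excludes both a pseudogap and a solute-induced cutoff.

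With random-phase pinning the spectrum can be determined completely. Define $\Phi$ by $\Phi(T(m))=m^2$, with $\Phi=0$ below $T(0)$.

**Result 4.** *With random-phase pinning, $F(\sigma)\le C\sigma$ for all small $\sigma$ and $\sigma_t$. For large $L/b$ and small $J_c$, Eq. (6) also holds, so that $\theta=0$, in either of two cases:*

- *any $A>0$, with $n\ge n_0$ and no solutes;*
- *$A$ large enough, with any even $n\ge2$ and any number of solutes.*

*If excitations are detected by a threshold on the speed $|\dot{\mathbf x}|$, then*

$$\frac{F(\sigma)}{\sigma}\longrightarrow\int_{G>0}\Pi(dG)\,\frac{\Phi(zG^{1/3})}{zG^{1/3}}. \tag{7}$$

*Here $\sigma\to0$ with $\sigma/\sigma_t^{2/3}\to z\in(0,\infty]$, and the threshold is sent to zero afterwards. The measure $\Pi$ is finite and independent of the rate. At $z=\infty$ the integrand equals 1.*

The four pinning coefficients of dislocation $j$ are an invertible linear function of the first four derivatives of its random-phase term at $x_j$. Force balance fixes the first derivative. Call the second $\kappa_j$, and the remaining two $\zeta_j$. Changing variables from coefficients to equilibria (the Kac–Rice formula [11]) gives

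$$F(\sigma)={\rm const}\int d\mathbf x\,d\mathbf y\,d\kappa\,d\zeta\ \big\langle w\,\det H\ \mathbb 1[H>0,\ \sigma_{\rm ex}\le\sigma]\big\rangle. \tag{8}$$

Here $w\le1$ is the probability that relaxation reaches the given minimum. The brackets average over $i$ and the remaining disorder. The domain of integration is bounded, and so is $H$. Degenerate equilibria have probability zero by Sard's theorem.

A common shift of all $\kappa_j$ shifts $\lambda$ by the same amount. We may therefore use $\lambda$ as an integration variable. Write $\det H=\lambda\Lambda$, where $\Lambda$ is the bounded product of the other eigenvalues. (This linear weight is familiar from soft modes in random media [12].) Result 1 restricts the integral to $\lambda\le2\sqrt{\Gamma\sigma}$, so $F\le C\sigma$.

For the lower bound, restrict Eq. (8) to a neighborhood of a forward fold, where $w\ge c$. Part B supplies such a fold in both cases.

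For Eq. (7), put $\lambda=\mu\sqrt\sigma$ and use dominated convergence. Multiple zero modes drop out because $\Lambda$ vanishes there. By Part A, states with $G\le0$ do not contribute, while for $G>0$ the indicator tends to that of $S\le\sigma$. By Part C, $w$ has a limit $w_0$ almost everywhere. The condition $S\le\sigma$ reads $\lambda^2\le4G\sigma_r\Phi(\sigma/\sigma_r)$, so

$$\int\lambda\,d\lambda=2G\,\sigma_r\,\Phi(\sigma/\sigma_r).$$

This is Eq. (7), with $\Pi$ the distribution of $G$ over marginal states weighted by $2G\Lambda w_0$. Its total mass is the quasistatic plateau $P(0)$.

The power series of $Y$ gives $\Phi(\tau)\simeq1.45(\tau-1.986)^2$ at the edge. Equation (4) gives $\Phi\simeq\tau-2.338$ at large $\tau$. For a given $G$, the logarithmic slope of $P$ thus passes from infinity to zero as a function of $\sigma/\sigma_t^{2/3}$.

A power law fitted to this onset will have a rate-dependent exponent, and a fitted cutoff will grow with the rate. Both trends were seen in Ref. [4]. The mechanism makes no use of the sign of the interaction.

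The sign does matter when the other dislocations are frozen during the probe.

**Result 5.** *Take random-phase pinning with $L/b$ and $A$ large and $J_c$ small, and freeze all dislocations except $i$. If the zeros of $V_{xx}$ are simple, then for small $\sigma\ge C\sigma_t^{2/3}$,*

$$c\,\sigma^{1+\theta}\le F(\sigma)\le C\sigma^{1+\theta},\qquad\theta=\frac{n-1}{4}. \tag{9}$$

*Without that assumption the lower bound stands, and the upper bound holds with $\theta=\alpha(n-1)/4$, where $\alpha>0$ is independent of $n$.*

The relevant stiffness is now $H_{ii}$, and Result 1 requires $H_{ii}\le\varepsilon=2\sqrt{\Gamma\sigma}$. The state was relaxed with all dislocations mobile, so the full Hessian is positive. Hence

$$H_{ij}^2\le H_{ii}H_{jj}\le C\varepsilon\qquad\text{for every }j\ne i.$$

Since $|H_{ij}|=|V_{xx}(\mathbf r_j-\mathbf r_i)|$, every other dislocation must lie near a nodal line of $V_{xx}$.

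The allowed area is $O(\varepsilon^{1/2})$ for simple zeros. It is $O(\varepsilon^{\alpha/2})$ in any case, because $V_{xx}$ is analytic and not identically zero. In Eq. (8), the integral over $\kappa_i$ gives a factor $\varepsilon$, and Hadamard's inequality gives $\det H\le C\varepsilon$. For simple zeros the product is $\varepsilon^{2+(n-1)/2}$, which is the upper bound.

For the lower bound, use the fold with $\psi=\mathbf e$ from Part B. Near it, impose $\varepsilon/2\le H_{ii}\le\varepsilon$ and $|H_{ij}|\le c\sqrt\varepsilon$, now with $\varepsilon=c\sqrt\sigma$. The Schur complement of the other dislocations' block is at least $\varepsilon/4$. Thus $H>0$, $\det H\ge c\varepsilon$ and $w\ge c$. The region has volume at least $c\varepsilon^{1+(n-1)/2}$. Result 2, applied to the single coordinate $x_i$, completes the proof.

The frozen and mobile protocols therefore measure different things. The frozen spectrum has no size-independent exponent.

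The constants in Results 3–5 depend on system size. Two further bounds hold at every size. They concern the static threshold, at which a stable branch ends, and $F$ now denotes its cumulative distribution.

First, load the relaxed ensemble quasistatically with a uniform stress $\Sigma$, and stop at a uniformly random point of an interval $\Delta\Sigma$. Let $N_{\rm a}$ count the avalanches in this interval that start at forward folds. Then

$$\liminf_{\sigma\to0}\frac{F(\sigma)}{\sigma}\ge\frac{\langle N_{\rm a}\rangle}{N\,\Delta\Sigma}. \tag{10}$$

Indeed, near a fold at $\Sigma_*$ the instability condition is $(\mathbf s\cdot\psi)(\Sigma_*-\Sigma)=s_i\psi_i\sigma$ to first order. A dislocation with $s_i\psi_i>0$ therefore has a threshold below $\sigma$ over a load interval $\sigma s_i\psi_i/(\mathbf s\cdot\psi)$. These lengths add up to at least $\sigma$. Summing over avalanches and applying Fatou's lemma gives Eq. (10).

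This is an exact counterpart of the extreme-value estimates of Refs. [6,7]. Avalanches become rare as soon as the plateau vanishes with $N$. A finite system with $\theta>0$ would have none of them.

Second, suppose that all strict minima are counted equally, instead of by their basins. Give each dislocation an independent quenched stress, with a density $\rho$ satisfying $|(\ln\rho)'|\le1/\Delta$. Then, for any smooth interaction and any $n$,

$$F(\sigma)\ge\frac{\sigma}{2\sigma'}\,e^{-\sigma'/\Delta}F(\sigma')\qquad(\sigma\le\sigma'). \tag{11}$$

Raising the quenched stress on dislocation $i$ by $j\sigma$ maps states with thresholds in $(j\sigma,(j+1)\sigma]$ injectively to states with thresholds in $(0,\sigma]$. It multiplies their weight by at least $e^{-j\sigma/\Delta}$. Summing over $0\le j<\lceil\sigma'/\sigma\rceil$ gives Eq. (11).

In this ensemble, stability alone cannot produce a pseudogap even as $n\to\infty$. A related absence of a pseudogap is known for metastable states of mean-field spin glasses [13].

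In 3D nodal DDD, between topological changes, a smooth local load gives $\dot{\mathbf u}=\mathbf v(\mathbf u)+\sigma\mathbf e(\mathbf u)$. Suppose the mobility is symmetric and positive, and use its inverse at rest as the metric. Choose the stress unit so that $|\mathbf e|\le1$.

Stability then gives $\mathbf u\cdot\mathbf v\le\Gamma|\mathbf u|^3$ for some $\Gamma$, so $d|\mathbf u|/dt\le\sigma+\Gamma|\mathbf u|^2$. As before, displacements and speeds remain $O(\sigma_t^{1/3})$ up to $\sigma=(\sigma_t^2/\Gamma)^{1/3}$. Each such state therefore has a rate-induced gap at small rates. Result 2 also carries over, since the new terms $O(\sigma|\mathbf u|)$ lie within the error allowed in Part A. I have not proved the ensemble results in 3D.

In summary, the low-stress end of the measured spectrum is governed by the scale $\sigma_t^{2/3}$. Removing the rate leaves a finite 2D ensemble with no pseudogap, and pinning creates no minimum excitation stress. I have not determined the zero-stress spectrum when $n\to\infty$ is taken before $\sigma\to0$. A pseudogap may survive there above a shrinking plateau, as in amorphous solids. Equation (7) offers a test, which I have not carried out: the onsets of $P$ at small rates should collapse against $\sigma/\sigma_t^{2/3}$ with no vertical rescaling.

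## Supplemental Material

**A. Motion near a marginal state.** Take a minimum close to a marginal state. Let $(\lambda,\psi)$ be its lowest eigenpair, and let the other eigenvalues be at least $g>0$. In the pure system, work modulo translations, which affect neither $E$ nor $J$.

Write the displacement as $q\psi+\chi$ with $\chi\perp\psi$, and put $R=\sigma+q^2$. Taylor expansion gives, for some constant $B$,

$$\dot q=p\sigma-\lambda q+\gamma q^2+O(|q||\chi|+|\chi|^2+|q|^3),$$

$$\frac{d|\chi|}{dt}\le-g|\chi|+B(R+|\chi|^2).$$

Let $K=4B/g$. While $R$ and $\lambda$ are small, the motion cannot leave the region $|\chi|\le KR$. On its boundary $d|\chi|/dt\le-gKR/2$, whereas $\dot R\ge2q\dot q\ge-gR/4$. The ramp starts inside this region, because $\chi=O(t^2)$ and $R\ge\sigma_tt$. Therefore

$$|\dot q-p\sigma+\lambda q-\gamma q^2|\le\eta R,\qquad\eta=O(R^{1/2}), \tag{A1}$$

and $|\dot{\mathbf x}|\le\lambda|q|+O(R)$.

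*Basin.* Let $\gamma>0$ and $\sigma=0$, and fix a small $q_1$. The same estimates apply to any starting point in

$$\mathcal B=\{-q_1<q<0,\ |\chi|<Kq^2\}.$$

There $\gamma q^2/2\le\dot q\le C|q|$, so $q$ increases to zero. The basin thus contains $\mathcal B$, whose volume does not shrink with $\lambda$.

*Detection.* Let $p,\gamma>0$. For small $q_1$ and then small $\lambda$ and $\sigma$, Eq. (A1) gives $\dot q\ge\gamma q^2/4$ on $[q_1/2,q_1]$. This interval is crossed in a time at most $4/(\gamma q_1)$, so a small enough speed threshold is exceeded.

If also $\mathbf s\cdot\psi>0$, the strain $\mathbf s\cdot\mathbf x$ grows by at least $(\mathbf s\cdot\psi)q_1/4$ during the crossing, since $\chi=O(q_1^2)$. Any $J_c<\gamma(\mathbf s\cdot\psi)q_1^2/16$ is then exceeded.

*Timing.* Fix such a threshold, and take $q_0<q_1$ small. Nothing is detected while $q\le q_0$ and $\sigma\le q_0^2$. During this stage, $q$ lies between the two Riccati solutions with coefficients $(1\pm\eta)p$ and $(1\pm\eta)\gamma$, where $\eta=O(q_0)$.

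Each of these solutions goes from $q_0$ to infinity in a time $O(1/q_0)$. The true motion goes from $q_0$ to $q_1$ in such a time too. The corresponding stress $O(\sigma_t/q_0)$ is negligible against $S\ge c\sigma_t^{2/3}$.

Up to a factor $1+o(1)$, $\sigma_{\rm ex}$ therefore lies between the values of $S$ for $G(1\pm\eta)^2$. By Eq. (5), $T(m)/(1+m^2)$ is positive and continuous on $[0,\infty]$. Both values divided by $S$ thus tend to 1, uniformly in $m$, as $q_0\to0$. This proves Result 2, and its version for a speed threshold whenever $G>0$.

*The case $G\le0$.* Choose the sign of $\psi$ so that $p\ge0\ge\gamma$. Consider a ramp ending at $\sigma$, with $\lambda^2/\sigma$ fixed and $\sigma\to0$. For small $\eta$, Eq. (A1) makes $\dot q$ point inward at both ends of

$$[-2\eta\sigma/\lambda,\ 2(p+\eta)\sigma/\lambda].$$

The speed remains $O(\sigma)$, and nothing is detected.

**B. Construction of forward folds.** A fold with $\gamma\ne0$ that is crossed transversally by a parameter is a nondegenerate solution of two conditions: the forces vanish, and their Jacobian determinant vanishes. By the implicit function theorem, it survives $C^2$-small changes of the force equations. Individual coordinates and equations may be rescaled first. Its Hessian is nonnegative if it is positive definite on a hyperplane.

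*Pure system.* In the infinite plane, put charges $+M$ at $(0,\pm1)$ and $-2M$ at $(1,0)$. All pair forces vanish. The pair stiffnesses $s_js_lV_{xx}$ are $M^2/4$, $M^2$ and $M^2$, so this is a strict minimum modulo translations. On the $x$ axis its stress is $2M\Theta(X)$, where

$$\Theta(X)=f(X,1)+\frac1{1-X}=1+X^2+O(X^3).$$

Add a unit dipole with charges $\pm1$ at $(X,0)\pm\frac h2(\xi,1)$, where $h=\beta/2M$. Divide the equations of the large charges by $M^2$ and let $M\to\infty$. These equations decouple and fix the large charges. By the symmetry $y\to-y$, the dipole has the limiting energy

$$\mathcal E(\xi,X)=-V(\xi,1)-\beta\,\xi\,\Theta(X).$$

Now $f(\xi,1)=-\frac14\sin(4\arctan\xi)$ has a nondegenerate maximum $\frac14$ at $\xi_*=1-\sqrt2$. At $(\xi,X,\beta)=(\xi_*,0,\frac14)$ we therefore have

$$\mathcal E_\xi=\mathcal E_X=\mathcal E_{\xi\xi}=\mathcal E_{\xi X}=0,\qquad\mathcal E_{XX}=-\xi_*/2>0,$$

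$$\mathcal E_{\xi\xi\xi}<0,\qquad\mathcal E_{\xi\beta}=-1 .$$

This is a transversal fold with $\gamma>0$ in the direction of increasing $\xi$. It persists at large $M$, where the Hessian is positive on $\delta\xi=0$.

Its zero mode with $\delta\xi=1$ has $\delta X=o(1)$. The dipole contributes a strain $h$. It also exerts an extra force $Mh$ on each charge $+M$, which moves by $h/M$, to leading order. The total strain is $h(3+o(1))>0$, so the fold is forward.

Next replace each large charge by a vertical wall of unit dislocations with spacing $\delta$. Measure displacements within a wall in units of $\delta$. As $\delta\to0$ they decouple, and their Hessian is positive because $V_{xx}>0$ on the vertical. The forward fold persists.

This gives $n=4M+2$. The charges $M$, $M+1$ and $-(2M+1)$ have the same limit and give $n=4M+4$. Finally, dilate the configuration until all distances exceed $2b$, and take $L$ so large that the periodic corrections are small.

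*Solutes and weak pinning.* Let $X$ now denote the common translation of this configuration. Add an energy $\varepsilon U$, where $U$ has a nondegenerate minimum in $X$ at the fold. After dividing the $X$ equation by $\varepsilon$, the limiting system is block triangular and has a transversal fold.

The $XX$ entry of the Hessian is positive and of order $\varepsilon$. Its Schur correction from the stiff modes is $O(\varepsilon^2)$. The forward fold therefore persists for small $\varepsilon$.

For random-phase pinning, take $U=-\sum_j\cos k(x_j-x_j^*)$, where $\mathbf x^*$ is the fold.

For solutes, place them all near one point at a large height $D$, before taking $L$ large. Measure $X$ in units of $D$. The configuration is neutral and has a nonzero dipole moment. Hence $\varepsilon=D^{-2}$, and $U$ tends to a nonzero multiple of $\sin^2\phi\,\cos(2\phi-\phi_0)$, where $\phi\in(0,\pi)$ parametrizes $X$. The derivative $2\sin\phi\cos(3\phi-\phi_0)$ has at least two simple zeros, so there is a nondegenerate minimum.

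*Strong pinning.* Put every dislocation $j\ne i$ on a simple zero of $V_{xx}(\mathbf r_j-\mathbf r_i)$, with all distances above $2b$. This is possible for large $L$, since $V_{xx}$ is then close to $\cos4\phi/r^2$.

Choose the $W_j'$ to cancel the forces. Choose the $W_j''$ so that $H_{ii}=0$ and the remaining block is positive. Then $\psi=\mathbf e$ and $p=\mathbf s\cdot\psi=1$. Choose $W_i'''$ so that $\gamma>0$. For large $A$, all these coefficients lie inside the allowed ball.

**C. Convergence of the basin probability.** Fix a marginal state $\mathbf x$ with $G>0$. Varying $\zeta_j$ keeps it marginal. Up to a constant, this variation adds to $W_j(x')$ a combination of $\sin t\,(1-\cos t)$ and $(1-\cos t)^2$, with $t=k(x'-x_j)$. Their derivatives vanish together only at $t=0$ modulo $2\pi$.

The force on dislocation $j$ can thus be varied freely at all other positions. The same is true everywhere for dislocations absent from $\mathbf x$. By Sard's theorem and the change of variables in Eq. (8), equilibria that avoid the exceptional positions are almost surely nondegenerate and have no pair at distance exactly $b$.

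Any other equilibrium with a dislocation at an exceptional position must satisfy an additional nontrivial analytic equation, namely the force balance of that dislocation. This has probability zero. The only exceptions are rigid translates of $\mathbf x$ by multiples of $2\pi/k$ in the absence of solutes. These are exact copies of $\mathbf x$ and are treated like it.

Now consider relaxation in such a landscape. By Sard's theorem, almost every trajectory meets the annihilation surfaces transversally and one at a time. The surviving positions are free coordinates on these surfaces, so null sets pull back to null sets. The equilibria are isolated, so each trajectory converges to one of them.

The stable manifolds of saddles and the strong stable manifold of the fold have measure zero. Almost every trajectory therefore ends at a nondegenerate minimum, or approaches the fold or a copy along a center manifold. In the latter case it enters $\mathcal B$, because there $|\chi|\le(B/g+o(1))q^2$.

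Both outcomes persist under a small common increase $\lambda$ of the $\kappa_j$, by continuous dependence and Part A. Dominated convergence gives $w\to w_0$.

## References

[1] M.-C. Miguel *et al.*, Nature **410**, 667 (2001); D. M. Dimiduk *et al.*, Science **312**, 1188 (2006).

[2] P. D. Ispánovity *et al.*, Phys. Rev. Lett. **112**, 235501 (2014).

[3] J. Lin, A. Saade, E. Lerner, A. Rosso and M. Wyart, EPL **105**, 26003 (2014); M. Müller and M. Wyart, Annu. Rev. Condens. Matter Phys. **6**, 177 (2015); J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).

[4] M. Ovaska, A. Lehtinen, M. J. Alava, L. Laurson and S. Zapperi, Phys. Rev. Lett. **119**, 265501 (2017).

[5] P. D. Ispánovity, D. Tüzes, P. Szabó, M. Zaiser and I. Groma, Phys. Rev. B **95**, 054108 (2017).

[6] B. Tyukodi, D. Vandembroucq and C. E. Maloney, arXiv:1905.07388.

[7] E. E. Ferrero and E. A. Jagla, arXiv:1905.05610; C. Ruscher and J. Rottler, arXiv:1908.01081; D. Korchinski, C. Ruscher and J. Rottler, arXiv:2101.10688.

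[8] *Thawed matrix method for computing local mechanical properties of amorphous solids*, arXiv:2307.07866.

[9] C. Maloney and A. Lemaître, Phys. Rev. Lett. **93**, 195501 (2004).

[10] R. Haberman, SIAM J. Appl. Math. **37**, 69 (1979); P. Jung, G. Gray, R. Roy and P. Mandel, Phys. Rev. Lett. **65**, 1873 (1990).

[11] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

[12] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003); N. Xu, A. J. Liu and S. R. Nagel, Phys. Rev. Lett. **119**, 215502 (2017).

[13] M. Müller, L. Leuzzi and A. Crisanti, arXiv:cond-mat/0607613.
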